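# Optimal autoresonant energy transfer versus localization in coupled oscillators with constant parameters

Claude

*Autonomous unpublished manuscript*

**Abstract** – We study how much energy a forced Duffing oscillator can pass to a linear attachment when all structural parameters are constant. Earlier asymptotic and numerical work concluded that a slowly increasing forcing frequency leaves the energy on the Duffing oscillator. We prove three results for the full envelope equations, with the back-reaction of the attachment retained. (1) Under any force of normalized amplitude at most $f$, the amplitude of an attached linear oscillator is at most $(5ft/3)^{3/5}+O(t^{1/5})$. (2) An explicit, slowly increasing forcing frequency attains this bound from rest, including its constant. Both oscillators are then autoresonant, and the share of energy in the linear one tends to unity. (3) If the frequency increases linearly, the response of any finite linear attachment is bounded, for all couplings, sweep rates and initial states.

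**Introduction and motivation.** – In autoresonance (AR), a nonlinear oscillator stays phase-locked to a slowly changing drive by adjusting its amplitude. For a single oscillator, the growing and bounded solutions and their stability are well understood [1, 2]. Growing solutions are also known for a pair of quadratically coupled oscillators [3]. It is less clear when an autoresonant actuator can pass its energy to a passive linear receiver.

Kovaleva and Manevitch [4] compared two ways of driving a Duffing oscillator weakly coupled to a linear one. In their system of the first type, the stiffness of the actuator decreases, and both amplitudes grow as $t^{1/2}$. In their system of the second type, only the forcing frequency changes, and the receiver stays bounded. They concluded that only the first type can bring the receiver to high energy. Kovaleva [5] reached the same conclusion for a linear chain. Both analyses assume a linear sweep, neglect the back-reaction of the receiver, and replace the motion of the actuator by its backbone curve. Other mechanisms found to enhance the receiver's response also use a time-dependent stiffness, either in the actuator [5] or in the receiver [6].

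We show that the outcome in the system of the second type depends on the sweep. For a linear sweep, we prove localization without the approximations of [4, 5], for every solution and every finite linear attachment. The conclusion is reversed for a suitable sweep that approaches the partial frequency of the receiver from below. Asymptotically all the energy then goes to the receiver, whose amplitude grows as $t^{3/5}$. No force of the same amplitude does better at leading order, even with feedback.

Several of our tools are known. Energy-dependent localization of nonlinear normal modes underlies targeted energy transfer [7]. The reduction of AR to a tilted pendulum is standard [8]. Lyapunov functions with small cross terms were applied to AR by Sultanov [2], who also combined averaging with Lyapunov functions for oscillators with decaying coupling near a finite resonant energy [9]. Corrected variables that decouple a highly excited oscillator from its neighbours appear in [10].

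We first derive the upper bound, then construct the sweep that attains it, and finally treat the linear sweep. As in [4, 5], we work with the undamped envelope equations. By first-order averaging, these approximate the mechanical system on each fixed interval of slow time in the weak-coupling limit.

**Energy transfer under an arbitrary bounded force.** – The envelopes $\psi_0$ of the Duffing oscillator and $\psi_1$ of the linear oscillator satisfy

$$\frac{d\psi_0}{d\tau}=i|\psi_0|^2\psi_0+i\mu_0(\psi_0-\psi_1)-if_0e^{i\theta_0},\qquad \frac{d\psi_1}{d\tau}=i\mu_1(\psi_1-\psi_0),\tag{1}$$

where $d\theta_0/d\tau=\zeta_0(\tau)$ is the detuning of the drive. This is system (17) of [4] before the passage to the rotating frame. The coefficients $\mu_0,\mu_1>0$ are arbitrary, and $\mu_0/\mu_1=m_1/m_0$ is the mass ratio. Put $\kappa=\sqrt{\mu_0\mu_1}$ and

$$t=\kappa\tau,\qquad \psi_0=\sqrt\kappa\,e^{i\mu_1\tau}u,\qquad \psi_1=\sqrt{\kappa\mu_1/\mu_0}\;e^{i\mu_1\tau}v .$$

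Then

$$\dot u=i\left[(|u|^2+c)u-v-g(t)\right],\qquad \dot v=-iu,\tag{2}$$

with $c=(\mu_0-\mu_1)/\kappa$, $g=fe^{i\theta}$, $f=f_0\kappa^{-3/2}>0$ and $\dot\theta=\zeta=(\zeta_0-\mu_1)/\kappa$. The leading-order energies of the two oscillators are, up to a common factor, $I=|u|^2$ and $M=|v|^2$. Below, a bar denotes complex conjugation, and $C$ denotes positive constants that may change from line to line.

The unforced system conserves

$$N=I+M,\qquad H=\tfrac12I^2+cI-2\,\mathrm{Re}(\bar uv).$$

Hence, if $|g|\le f$, every smooth function $\Phi(N,H)$ satisfies

$$|\dot\Phi|\le 2f\,|\partial\Phi/\partial\bar u| .\tag{3}$$

In particular $|\dot N|\le2f\sqrt I$, so solutions exist for all time. We prove a much stronger bound.

*For every measurable $g$ with $|g|\le f$, every solution of (2) satisfies*

$$|v(t)|\le(5ft/3)^{3/5}+C(1+t)^{1/5},\qquad t\ge0,\tag{4}$$

*where $C$ depends only on $c$, $f$ and the initial state.*

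The idea is to find an integral of the unforced motion that is close to $M$ and responds weakly to the force. Let

$$\rho=|v|^{1/3},\qquad S_0=\left[I^2-4\,\mathrm{Re}(\bar uv)+12\rho^4\right]^{1/2},\qquad d=S_0-I .$$

Young's inequality $4\sqrt I\rho^3\le I^2+3\rho^4$ gives $S_0\ge3\rho^2$. We also have $d\ge-4\rho^2$. This is obvious for $I\le4\rho^2$, and for $I>4\rho^2$ it follows from

$$S_0^2-(I-4\rho^2)^2\ge8I\rho^2-4\sqrt I\rho^3-4\rho^4\ge0 .$$

Substituting $4\,\mathrm{Re}(\bar uv)=12\rho^4-d(S_0+I)$, we obtain the identity

$$|(S_0-I)u+v|^2=\rho^6+6\rho^4d-\tfrac12d^3=9\rho^6-\tfrac12(d-2\rho^2)^2(d+4\rho^2).$$

Therefore

$$|(S_0-I)u+v|\le3\rho^3\le\rho S_0 .\tag{5}$$

We now replace $S_0$ by a function of the integrals:

$$S=\left[2H+12(1+N)^{2/3}+4c^2\right]^{1/2},\qquad \Phi=N-S+C_0 .$$

The inequalities $4\sqrt I\rho^3\le I^2/8+6\rho^4$ and $2|c|I\le I^2/4+4c^2$ give $S^2\ge\frac58I^2+6(1+N)^{2/3}$. Thus $S\ge(1+I+\rho^2)/C$. Since $S^2-S_0^2=O(1+I)$, it follows that $S-S_0=O(1)$. Moreover,

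$$|I-S|\le|I^2-S^2|/S\le C(1+\rho^2).$$

We can therefore choose $C_0$ so that $\Phi\ge1$, and we have $\Phi=\rho^6+O(1+\rho^2)$.

Differentiation gives

$$S\,\frac{\partial\Phi}{\partial\bar u}=\left[S-I-c-4(1+N)^{-1/3}\right]u+v=(S_0-I)u+v+O(|u|).$$

By (5),

$$\left|\frac{\partial\Phi}{\partial\bar u}\right|\le\rho+\frac{C(\rho+|u|)}{S}\le\rho+\frac{C}{1+\rho}\le\Phi^{1/6}+C\Phi^{-1/6}.$$

It follows from (3) that $Z=\Phi^{5/6}$ satisfies $\dot Z\le5f/3+CZ^{-2/5}$. Whenever $Z\ge Z(0)+5ft/3$, the last term is at most $C(1+t)^{-2/5}$. Hence $Z\le5ft/3+C(1+t)^{3/5}$. Since $|v|=\rho^3\le Z^{3/5}+C$, this proves (4).

The bound is caused by the back-reaction. If one sets $\mu_0=0$ in (1), a stationary actuator driven at $\zeta_0=\mu_1$ makes $|\psi_1|$ grow linearly in time.

**Energy transfer under a saturating sweep.** – Let $g=fe^{i\theta}$ with $\dot\theta=\zeta=-\delta(t)$. Given $\delta_0>\delta_*>0$ and $\beta>0$, define the sweep by $\delta(0)=\delta_0$ and

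$$\dot\delta=\begin{cases}-\beta,&\delta>\delta_*,\\[2pt]-\tfrac23f\,\delta^{7/2}\sin\alpha,&\delta\le\delta_*,\end{cases}\qquad \alpha=\frac\pi2-\frac\pi3\left(\frac{\delta}{\delta_*}\right)^{1/12}.\tag{6}$$

The forcing frequency is prescribed in advance, increases strictly, and tends to the partial frequency of the receiver. Its rate of change is uniformly small if $\beta$ and $\delta_*$ are small.

*Fix any real $c$ and any $f>0$. Let $\delta_*$ be sufficiently small, and then let $1/\delta_0$ and $\beta$ be sufficiently small. The solution of (2), (6) that starts from rest, and every solution that starts sufficiently close to rest, satisfies*

$$|v|\sim(5ft/3)^{3/5},\qquad |u|\sim(5ft/3)^{1/5}\qquad\text{as }t\to\infty .\tag{7}$$

*The phase lags of both oscillators behind the drive tend to $\pi/2$.*

In the variables $U=ue^{-i\theta}$ and $V=ve^{-i\theta}$, system (2) becomes

$$\dot U=i\frac{\partial K}{\partial\bar U},\qquad \dot V=i\frac{\partial K}{\partial\bar V},\qquad K=H+\delta N-2f\,\mathrm{Re}\,U .\tag{8}$$

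We show that the first stage of (6) brings the system close to the minimum of $K$, and that the second stage keeps it phase-locked forever.

*Capture from rest.* In this step, constants may depend on $\delta_*$ but not on $\delta_0$ or $\beta$. Let $A(\delta)$ be the unique positive root of

$$A^2-f/A=1/\delta-c-\delta .$$

Completing squares gives

$$W:=K+\tfrac12A^4+fA=\tfrac12(|U|^2-A^2)^2+\frac fA|U-A|^2+\delta\left|V-\frac U\delta\right|^2 .\tag{9}$$

Thus $K$ has its minimum at the quasi-steady state $X=(A,A/\delta)$. The deviation $Y=(U,V)-X$ satisfies $|Y|^2\le CW$ for all $\delta\ge\delta_*$. Near $\delta=\infty$ the root $A$ is analytic in $1/\delta$, and $A\sim f/\delta$. Hence the derivatives $X'$ and $X''$ with respect to $\delta$ are $O(\delta^{-2})$.

As long as $|Y|\le1$, Eqs. (8) give

$$\dot W=-\beta\left(|Y|^2+2X\cdot\mathrm{Re}\,Y\right),\qquad \mathrm{Im}\,\dot Y=L\,\mathrm{Re}\,Y+O(|Y|^2),$$

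$$L=\begin{pmatrix}3A^2+c+\delta&-1\\-1&\delta\end{pmatrix}.$$

Differentiating the stationary equations gives $LX'=-X$. Set $\tilde W=W-2\beta X'\cdot\mathrm{Im}\,Y+C_1\beta^2$, with $C_1$ so large that $\tilde W\ge(W+\beta^2)/2$. The terms $X\cdot\mathrm{Re}\,Y$ cancel in its derivative, and

$$d\tilde W/dt\le C\beta\delta^{-2}(|Y|^2+\beta|Y|)\le C\beta\delta^{-2}\tilde W .$$

We have $\int\beta\delta^{-2}dt\le1/\delta_*$, and $W(0)=O(1/\delta_0)$ at rest. Gronwall's inequality yields

$$|Y|^2\le C(\delta_0^{-1}+\beta^2)\qquad\text{for }\delta_*\le\delta\le\delta_0 .\tag{10}$$

For small $1/\delta_0$ and $\beta$, this also justifies the assumption $|Y|\le1$. By continuous dependence on initial data, it remains to prove the assertion for solutions that begin the second stage in a neighbourhood of $X(\delta_*)$. From now on, constants are independent of $\delta_*$.

*Separation of fast and slow motions.* We use the planar isochore Morse lemma [11] with parameters. Suppose that a real-analytic function $G(p,\lambda)$ of $p\in\mathbb C$ has a non-degenerate minimum when the scalar or vector parameter $\lambda$ vanishes. Then there is a local analytic area-preserving change $p=\Pi(\eta,\lambda)$ after which $G$ depends only on $|\eta|^2$ and $\lambda$.

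Here is a short derivation. The ordinary Morse lemma gives $G=G_{\min}+|\xi|^2$, with area density $m(\xi,\lambda)>0$. Let $\langle m\rangle$ be the mean of $m$ over $\arg\xi$, regarded as a function of $|\xi|^2$, and let $j=\int_0^{|\xi|^2}\langle m\rangle$. Let $\Theta$ be the zero-mean angular primitive of $m/\langle m\rangle-1$. Termwise integration of the power series shows that $\Theta$ is analytic. Then $\eta=\xi\,(j/|\xi|^2)^{1/2}e^{i\Theta}$ has the required properties.

Write

$$V=\sqrt{N-|w|^2}\,e^{i\varphi},\qquad U=we^{i\varphi},\qquad a=N^{1/6},\qquad\lambda=a^{-2}.$$

Then $H=a^4G(w/a,\lambda)$, where

$$G(p,\lambda)=\tfrac12|p|^4+c\lambda|p|^2-2\sqrt{1-\lambda^2|p|^2}\;\mathrm{Re}\,p .$$

We have $G(1+p_1+ip_2,0)=-\frac32+3p_1^2+p_2^2+\dots$ The lemma therefore gives $\Pi(0,0)=1$ and

$$G(\Pi(\eta,\lambda),\lambda)=-\tfrac32+\sqrt3\,|\eta|^2+c\lambda+O\big((|\eta|^2+\lambda)^2\big).$$

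Define the fast variable $z$ by $w=a\,\Pi(z/a,\lambda)$.

The canonical one-form of (8) is $\mathrm{Im}(\bar U\,dU+\bar V\,dV)=N\,d\varphi+\mathrm{Im}(\bar w\,dw)$. Area preservation means that

$$\mathrm{Im}(\bar\Pi\,d\Pi)-\mathrm{Im}(\bar\eta\,d\eta)=dT+T_1\,d\lambda$$

with analytic $T$ and $T_1$. Consequently,

$$\mathrm{Im}(\bar w\,dw)=\mathrm{Im}(\bar z\,dz)+d(a^2T)-\chi\,dN,\qquad\chi=\tfrac13\lambda^2(T+\lambda T_1),$$

so $(N,\varphi+\chi,z)$ are canonical variables. In terms of the phase lag $\Delta=-\varphi-\chi$,

$$K=\delta N-\tfrac32a^4+(\sqrt3|z|^2+c)a^2+R_1-2f\,\mathrm{Re}\left[e^{-i\Delta}\left(a+\ell(z)+R_2/a\right)\right].$$

Here $\ell$ is real-linear, and $R_1,R_2$ are real-analytic in $(z,1/a)$. For $|z|\le1$ and large $a$, Hamilton's equations give

$$\begin{aligned}\dot z&=i\sqrt3\,a^2z+O(1),\\ \dot N&=2fa\sin\Delta-2f\,\mathrm{Im}\left[e^{-i\Delta}\ell(z)\right]+O(a^{-1}),\\ \dot\Delta&=a^{-2}-\delta-\tfrac13(\sqrt3|z|^2+c)a^{-4}+\tfrac13fa^{-5}\cos\Delta+O(a^{-6}).\end{aligned}\tag{11}$$

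Two corrections are needed to make the errors integrable over infinite time. The first removes the fast term from $\dot N$:

$$\tilde N=N+\frac{2f}{\sqrt3\,a^2}\,\mathrm{Im}\left[e^{-i\Delta}\ell(-iz)\right].$$

The second replaces $|z|^2$ by the exact action of the fast motion at frozen $N$ and $\Delta$. Apply the lemma to $(K-\delta N)/a^4$ as a function of $\eta=z/a$, with parameters $\lambda$ and $q=fa^{-3}e^{-i\Delta}$. The area enclosed by the level curve through $\eta$, divided by $\pi$, is an analytic function $\mathcal J(\eta,\lambda,q)\ge0$. It equals $|\eta|^2$ at $q=0$. Being non-negative, it has zero $q$-gradient at $\eta=q=0$. Hence

$$J:=a^2\mathcal J=|z|^2+a^{-2}R_3(z,1/a,\Delta)$$

with analytic $R_3$. The frozen fast motion conserves $J$, so

$$\dot J=\dot N\,\partial_NJ+\dot\Delta\,\partial_\Delta J=O\big(a^{-7}+a^{-2}|\dot\Delta|\big).\tag{12}$$

*The slow equations.* Define the corrected frequency mismatch $x$ and its rescaled value $y$ by

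$$x=\tilde N^{-1/3}-\delta-\tfrac13(\sqrt3J+c)a^{-4}+\tfrac13fa^{-5}\cos\Delta,\qquad y=\frac x\nu,\qquad\nu^2=\tfrac23f\delta^{7/2}.$$

We work at large $a$, in the region

$$|z|<1,\qquad|y|<1,\qquad-\alpha<\Delta<\pi/2 .\tag{13}$$

In this region $a^{-2}=\delta+x+O(\delta^2)$ and $x=O(\delta^{7/4})$, so $a$ remains large. Equations (11) and (12) give

$$\dot\Delta=x+O(\delta^3),\qquad\dot J=O(\delta^{11/4}),\qquad d\tilde N/dt=2fa\sin\Delta+O(a^{-1}).$$

Differentiating $x$ and using $a^{-7}=\delta^{7/2}+\frac72\delta^{5/2}x+O(\delta^{9/2})$, we find

$$\begin{aligned}\dot x&=-\dot\delta-\tfrac23fa^{-7}\sin\Delta-\tfrac13fa^{-5}x\sin\Delta+O(a^{-9})\\&=\nu^2\left(\sin\alpha-\sin\Delta-\frac{4x}{\delta}\sin\Delta\right)+O(\delta^{9/2}).\end{aligned}$$

Introduce the time $s=\ln(\delta_*/\delta)$, and put $P=\sin\Delta-\sin\alpha$ and $\Lambda=\delta/(\nu\sin\alpha)$. Since $\frac12\le\sin\alpha\le1$, the coefficient $\Lambda$ is of order $\delta^{-3/4}$. We obtain a pendulum with a slowly varying tilt:

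$$\begin{aligned}\Delta_s&=\Lambda y+O(\delta^{1/2}),\\ y_s&=-\Lambda P-\left(\frac94+\frac{4P}{\sin\alpha}\right)y+O(\delta^{1/4}),\\ J_s&=O(\delta^{1/4}).\end{aligned}\tag{14}$$

*Persistence of phase locking.* The potential well of the pendulum disappears as $\alpha\to\pi/2$. We must show that its oscillations decay fast enough to stay inside. Let

$$Q=\cos\alpha-\cos\Delta-(\Delta-\alpha)\sin\alpha,\qquad E=\tfrac12y^2+Q,$$

$$\tilde E=E+\frac1\Lambda\left[(\Delta-\alpha)y-\frac{4y^3}{3\sin\alpha}-\alpha_sy\right].$$

The quantities $\alpha_s\ge0$, $\alpha_{ss}$ and $\Lambda_s/\Lambda$ are bounded. By (14),

$$\tilde E_s=-\tfrac54y^2-(\Delta-\alpha)P+\alpha_s\left[P-(\Delta-\alpha)\cos\alpha\right]+O(\delta^{1/4}).$$

On $-\alpha\le\Delta\le\pi/2$, the last bracket attains its maximum, zero, at $\Delta=\alpha$. On the same interval $Q$ is convex, so $(\Delta-\alpha)P\ge Q\ge0$. Thus $\tilde E_s\le-\tilde E+C\delta_*^{1/4}e^{-s/4}$. As long as (13) holds, it follows that

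$$E(s)\le\left(E(0)+C\delta_*^{1/4}\right)e^{-s/4},\qquad|z(s)|^2\le|z(0)|^2+C\delta_*^{1/4}.\tag{15}$$

At the state $X(\delta_*)$, both $A$ and $a$ equal $\delta_*^{-1/2}(1+O(\delta_*))$. Hence $z=O(\delta_*^{1/2})$, $\Delta=O(\delta_*^2)$ and $y=O(\delta_*^{1/4})$. Since $\alpha=\pi/6$ at $s=0$, the value $E(0)$ tends to $\sqrt3/2-1+\pi/12<0.13$ as $\delta_*\to0$. For small $\delta_*$ and all states near $X(\delta_*)$, the estimates (15) therefore give

$$E\le\tfrac14e^{-s/4},\qquad|z|\le\tfrac12 .\tag{16}$$

These bounds exclude every part of the boundary of (13):

- The value $|z|=1$ is excluded directly.
- At $|y|=1$ we would have $E\ge\frac12$.
- At $\Delta=-\alpha$ we would have $Q=2\alpha\sin\alpha\ge\pi/6$.
- At $\Delta=\pi/2$, with $\gamma=\pi/2-\alpha=\frac\pi3e^{-s/12}$, we would have $Q=\sin\gamma-\gamma\cos\gamma\ge\gamma^3/4>\frac14e^{-s/4}$.

Thus (13) and (16) hold for all time. It follows that $|u|\sim a\sim\delta^{-1/2}$ and $|v|\sim\delta^{-3/2}$. Since $Q\to0$, we have $\Delta\to\pi/2$, and both phase lags have this limit because $\chi$ and $\arg w$ tend to zero. Finally, (6) gives

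$$\frac{d}{dt}\,\delta^{-5/2}=\frac{5f}3\sin\alpha\to\frac{5f}3 .$$

This proves (7), and shows that both the exponent and the leading constant in (4) are sharp.

In the variables of (1), the optimal amplitudes $a_r=|\psi_r|$ are

$$a_1\sim\mu_0^{-2/5}\left(\tfrac53\mu_1f_0\tau\right)^{3/5},\qquad a_0\sim(\mu_0a_1)^{1/3}.\tag{17}$$

The share of energy left on the forced oscillator is $I/N\sim(5ft/3)^{-4/5}$.

**Energy localization under a linear sweep.** – Now attach an arbitrary finite conservative linear network to the Duffing oscillator. In the normal modes of the network, the envelope equations are

$$\dot u=i\left[(|u|^2+c)u-F-g\right],\qquad\dot v_j=i(\omega_jv_j-k_ju),\qquad F=\sum_{j=1}^nk_jv_j,\tag{18}$$

with arbitrary real $c$, $\omega_j$ and $k_j$. This includes (2) and, after mass scaling and diagonalization, the chain of [5]. Let $g=fe^{i\theta}$ and $\dot\theta=\zeta=\zeta(0)+\beta t$, with any $\zeta(0)$ and any $\beta>0$.

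*Every solution of (18) either is bounded for $t\ge0$ or satisfies*

$$|u|^2\sim\beta t,\qquad v_j=b_je^{i\omega_jt}+O(t^{-1/2})\qquad\text{as }t\to\infty,\tag{19}$$

*with constants $b_j$. In both cases the response of the network is bounded.*

We now write $M=\sum|v_j|^2$, $N=I+M$ and

$$h=\tfrac12I^2+cI+\sum\omega_j|v_j|^2-2\,\mathrm{Re}\left[\bar u(F+g)\right]=\tfrac12I^2+O(1+N).$$

Direct differentiation gives $\dot N=2\,\mathrm{Im}(\bar ug)$ and $\dot h=\zeta\dot N$. In particular, solutions are global, and we may take $t$ large. The functions $K=h-\zeta N$ and $\Gamma=N-h/\zeta$ satisfy

$$\dot K=-\beta N,\qquad\dot\Gamma=\beta h/\zeta^2 .\tag{20}$$

Since $K$ does not increase, $I^2\le Ct(1+N)$. Together with $\dot N\le2f\sqrt I$, this gives the preliminary bound $N=O(t^{5/3})$.

When $I$ is large, the actuator oscillates too rapidly to drive the network efficiently. With $D_j=I+c-\omega_j$, Eqs. (18) give the identity

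$$\left(\frac d{dt}-i\omega_j\right)\left(v_j+\frac{k_ju}{D_j}\right)=-\frac{ik_j}{D_j^2}\left[(c-\omega_j)(F+g)+u^2(\bar F+\bar g)\right].$$

They also give

$$\frac d{dt}\frac{u^2\bar F}{I^3}=\frac{2iu^2\bar F}{I^2}+O\big(I^{-3/2}+MI^{-5/2}\big).$$

Hence the corrected amplitudes $\tilde v_j=v_j+k_ju/D_j+k_ju^2\bar F/(2I^3)$ obey

$$\frac{d\tilde v_j}{dt}=i\omega_j\tilde v_j-\frac{ik_ju^2\bar g}{I^2}+O\big(I^{-3/2}+MI^{-5/2}\big).\tag{21}$$

*The network energy is $o(t)$.* We use (21) when $I$ is large and (20) otherwise. Fix $0<\sigma\le1/8$ and put $\Gamma_1=\sum|\tilde v_j|^2+2\sigma\zeta$. Where $I\ge\sigma\zeta$, Eq. (21) and the preliminary bound give

$$\Gamma_1=M+2\sigma\zeta+o(t),\qquad\dot\Gamma_1\le2\sigma\beta+o(1)+C_\sigma Mt^{-5/3}.$$

Where $I\le4\sigma\zeta$, Eq. (20) gives

$$\Gamma=M+I-I^2/(2\zeta)+o(t),\qquad\dot\Gamma\le8\sigma^2\beta+o(1).$$

For large $t$, it follows that $\Gamma<\Gamma_1$ at $I=\sigma\zeta$ and $\Gamma>\Gamma_1$ at $I=4\sigma\zeta$. Define $B=\Gamma$ for $I\le\sigma\zeta$, $B=\Gamma_1$ for $I\ge4\sigma\zeta$, and $B=\min(\Gamma,\Gamma_1)$ in between. This function is locally Lipschitz along the solution, and $M\le B+o(t)$. Almost everywhere,

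$$\dot B\le2\sigma\beta+o(1)+C_\sigma Bt^{-5/3}.$$

Since $t^{-5/3}$ is integrable at infinity, $\limsup B/t\le2\sigma\beta$. As $\sigma$ can be arbitrarily small, $M=o(t)$. The inequality $I^2\le Ct(1+N)$ then gives $I=O(t)$.

*The ratio $r=I/\zeta$ tends to 0 or 1.* By (20), the function $\mathcal E=K/\zeta^2+\frac12$ satisfies

$$\mathcal E=\tfrac12(1-r)^2+o(1),\qquad\frac{d\mathcal E}{d\ln\zeta}=r(1-r)+o(1).\tag{22}$$

At late times, $r$ cannot cross a fixed closed subinterval of $(0,1)$ upwards. During such a crossing $\mathcal E$ would increase by the second relation and decrease by the first. The same argument with reversed signs applies to closed subintervals of $(1,\infty)$. Hence $r$ has a limit. Since $\mathcal E$ is bounded, the limit is a zero of $r(1-r)$.

*The case $r\to0$.* Here $N=o(t)$. From $|h|\le C(1+N)^2$ we get $1+\Gamma\sim1+N$, and (20) gives

$$\frac d{dt}\frac1{1+\Gamma}=O(t^{-2}).$$

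Thus $1/(1+\Gamma)$ approaches a limit with error $O(1/t)$. A zero limit would imply $1+N\ge t/C$, contrary to $N=o(t)$. The limit is therefore positive, and the solution is bounded.

*The case $r\to1$.* The remainder in (21) is now $O(t^{-3/2})$. Put $\Xi_j=e^{-i\omega_jt}u^2\bar g/I^2$ and $\Omega=2I-\zeta$. Then $\Xi_j=O(1/t)$, $\Omega\sim\beta t$, $\dot\Omega=O(t)$ and $\dot\Xi_j=(i\Omega+O(1))\Xi_j$. Consequently,

$$\Xi_j=\frac d{dt}\frac{\Xi_j}{i\Omega}+O(t^{-2}).$$

Integrating (21) shows that $e^{-i\omega_jt}\tilde v_j=b_j+O(t^{-1/2})$. Since $\tilde v_j-v_j=O(t^{-1/2})$, this proves (19).

A bounded response need not be small. By (10), a sufficiently slow linear sweep that starts far below resonance takes the receiver in (2) from rest to an amplitude of order $\delta_*^{-3/2}$, where $\delta_*$ is arbitrarily small. The examples in [4] start above the partial frequency of the receiver, so they do not meet this branch.

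**Conclusions.** – The localization found in [4, 5] for a linear sweep holds for the full envelope equations, for every finite linear attachment and every initial state. It is not, however, a general property of systems with constant parameters and a slowly increasing forcing frequency. The sweep (6) produces AR in both oscillators from rest and places asymptotically all the energy in the linear one. The resulting growth law (17) is the fastest that a force of given amplitude can produce, and it exceeds the $\tau^{1/2}$ law obtained in [4] with a linearly decreasing stiffness.

The sharp law is proved here for a single linear receiver, and its extension to networks remains open. We have not estimated the admissible values of $\delta_*$, $\delta_0$ and $\beta$, nor determined which initial states lead to (19) under a linear sweep.
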